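# Infinitely many twistless circles in a model of stellar pulsations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Poincaré map of a harmonic oscillator driven by a phase-modulated wave, a one-zone model of stellar pulsations. Munteanu, Petrisor, García-Berro and José found numerically that its rotation number oscillates, and inferred the presence of several twistless circles. We prove that there are infinitely many. This holds for every non-integer frequency, for a range of modulations containing the physical one, and for all driving amplitudes, however large, outside a set of Hausdorff dimension zero. The circles are analytic, Diophantine and nondegenerate, and we determine their asymptotic shapes and rotation numbers. The existence result extends to general analytic perturbations periodic in space and time. Near the 1:3 resonance we also prove the sequence of bifurcations underlying the dimerized island chains and the vortices, with explicit asymptotic thresholds.

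## 1. Introduction

Much of what is known about Hamiltonian systems with few degrees of freedom comes from area preserving maps (APMs). An invariant circle of such a map has a rotation number

$$\rho=\lim_{n\to\infty}\frac{\theta_n-\theta_0}{2\pi n},$$

where $\theta_n$ is the lifted angle along an orbit. Classical KAM theory assumes that $\rho$ changes monotonically from circle to circle. A circle at which it is stationary is called twistless. An extremum in a computed graph of $\rho$ does not guarantee such a circle, because the extremal value cannot be chosen and may fall in a resonance.

The rigorous theory is mostly local. Delshams and de la Llave [1] proved that a twistless circle of prescribed Diophantine rotation number persists along a curve in generic two-parameter families. González-Enríquez, Haro and de la Llave [2] developed a general singularity theory of such tori. Dullin, Meiss and Sterling [3] showed that a twistless bifurcation generically accompanies the triplication of an elliptic point. Recently, following Simó [4], meandering circles have been constructed near a degeneracy of the twist [5,6], including meanders of infinite order for suitably adjusted perturbations [5].

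A natural system with many such degeneracies is the stellar model of Icke, Frank and Heske [7]. Munteanu, Petrisor, García-Berro and José [8] explored it numerically at the frequency $\omega=3.0146$. They found several extrema of the rotation number in a bounded region and associated twistless circles with them. They also observed period-3 dimerized island chains turning into chains of vortices. For an unmodulated wave, first-order averaging has long been known to give Bessel functions [9,10,11], and so suggests an oscillating frequency. It does not decide whether the circles exist.

In the present paper we prove that, at a fixed amplitude outside a set of dimension zero, the Poincaré map has infinitely many twistless circles (Theorem 1). The amplitude need not be small, and the frequency may be rational, Diophantine or Liouville. We know of no earlier proof of this phenomenon for an explicit forced oscillator. Theorem 2 treats general periodic perturbations, and Theorem 3 gives the bifurcations that create the vortices.

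In §2 we describe the model and its form at large radius. In §3 we define twistless circles and prove the perturbation results that we need. The theorems are stated and proved in §4, and §5 contains our conclusions.

## 2. Description of the model

The displacement $x$ of the stellar envelope satisfies [8]

$$\dot x=y,\qquad \dot y=-x-\epsilon\sin\big(\omega x-\Theta(\psi)\big),\tag{1}$$

where

$$\psi=\omega t,\qquad \Theta(\psi)=\psi+b\sin\psi,\qquad b=\alpha\omega^{1/3}.$$

Here $\omega>0$ is the frequency, and $\epsilon$ and $\alpha$ are the total and fractional driving amplitudes. The Poincaré map $P_\epsilon$ follows the flow from $\psi=0$ to $\psi=2\pi$. We put $\omega x=R\cos\theta$ and $\omega y=-R\sin\theta$. Angles are thus measured clockwise, and $P_0$ has rotation number $1/\omega$. In the canonical variables $\theta$ and $I=R^2/2$ the Hamiltonian is

$$E=\tfrac12R^2-\epsilon\omega\cos\big(R\cos\theta-\Theta(\psi)\big).$$

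At large radius we exchange the roles of time and angle, as is customary for forced oscillators [12,13]. Fix a large number $z$ and write $E=z^2/2+zu$. Then

$$R=z\Big[1+\frac{2u}{z}+\frac{2\epsilon\omega}{z^2}\cos\big(R\cos\theta-\Theta(\psi)\big)\Big]^{1/2}.$$

Let $\theta$ be real, let $u$ and $\epsilon$ be complex and bounded, and let $\operatorname{Im}\psi$ be bounded. The right-hand side is then a contraction of the disc $|R-z-u|\le z^{-1/2}$. Its fixed point is holomorphic in $(\psi,u,\epsilon)$ and equals $z+u+O(z^{-1})$.

Implicit differentiation gives $dt/d\theta=\partial I/\partial E$ and $dE/d\theta=-\partial I/\partial t$. Hence $d\psi/d\theta=H_u$ and $du/d\theta=-H_\psi$, with $H=\omega(I-z^2/2)/z$. Explicitly,

$$H=\omega u+\frac{\epsilon\omega^2}{z}\big[W+O(z^{-1})\big],\qquad W=\cos\big((z+u)\cos\theta-\Theta(\psi)\big).\tag{2}$$

The small parameter is now $1/z$.

The shape of the circles is governed by one function. For irrational $\omega$ let $g\equiv J_1(b)$, where $J_n$ denotes the Bessel function. For $\omega=p/q$ in lowest terms let

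$$g(\xi)=-\frac1{2q}\sum_{n=0}^{2q-1}\exp\big[-i(-1)^n\Theta(\xi+n\pi\omega)\big].\tag{3}$$

**Lemma 1.** *If $\omega$ is not an integer and $0<|b|\le3/2$, then $g$ has no real zeros. Whenever $g$ has no real zeros, $g=|g|e^{i\sigma}$ with $\sigma$ real analytic. The function $\sigma$ is constant for irrational $\omega$ and $2\pi/q$-periodic for $\omega=p/q$.*

*Proof.* Put $t=|b|/2\le 3/4$. Then $|J_1(b)|\ge t-t^3/2>0.7\,t$, which settles the irrational case.

In the rational case insert $\cos\Theta(\psi)=\sum_mJ_{m-1}(b)\cos m\psi$ into $\operatorname{Re}g$. Only the multiples $m$ of the denominator of $\omega/2$ survive, and this denominator is at least 3. The term $m=0$ gives $J_1(b)$. The other terms have distinct orders $|m-1|\ge2$. Since $|J_n(b)|\le t^n/n!$, they contribute at most $e^t-1-t<0.5\,t$.

Finally, $g$ has the periods $2\pi$ and $2\pi\omega$, hence the period $2\pi/q$. The substitution $n\mapsto1-n$ gives $g(-\xi-\pi\omega)=g(\xi)$. The winding number of $g$ over a period therefore equals its own negative, and vanishes. ∎

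The lemma covers $0<\alpha\le0.4$ for all non-integer $\omega\le50$. In particular it covers the values $\omega=3.0146$, $\alpha=0.3$ of [8].

## 3. Nontwist maps

Let $DC(\gamma,\tau)$ be the closed set of real $\nu$ such that $|m\nu+l|\ge\gamma|m|^{-\tau}$ for all integers $l$ and $m\ne0$. A number is Diophantine if it lies in one of these sets with $\gamma>0$. The other irrationals are called Liouville.

Let $\Gamma$ be an analytic invariant circle of an analytic, orientation preserving APM. Suppose that the dynamics on $\Gamma$ is analytically conjugate to a rotation with Diophantine rotation number $\rho$. By the Birkhoff normal form (see [14]), there are area preserving coordinates in which $\Gamma=\{J=0\}$ and the map reads

$$\vartheta'=\vartheta+2\pi(\rho+a_1J+a_2J^2)+O(J^3),\qquad J'=J+O(J^4).\tag{4}$$

We call such a circle *twistless* if $a_1=0$, and *nondegenerate twistless* if in addition $a_2\neq0$. It is a minimum of the rotation number when $a_2>0$ and a maximum when $a_2<0$. Below, $\asymp$ means that the ratio of the two sides lies between positive constants.

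**Lemma 2.** *Let $\Gamma_n$ be invariant circles homotopic to $\Gamma$ in a neighbourhood of it, with rotation numbers $\rho_n$. Suppose that all points of $\Gamma_n$ are at distance $\asymp d_n$ from $\Gamma$, where $0<d_n\to0$. If $\rho_n-\rho=O(d_n^2)$, then $a_1=0$. If $|\rho_n-\rho|\asymp d_n^2$, then also $a_2\ne0$, and $a_2$ has the sign of $\rho_n-\rho$ for large $n$.*

*Proof.* On $\Gamma_n$ the coordinate $J$ has constant sign and $|J|\asymp d_n$. By (4), $\rho_n-\rho$ is the average of $a_1J+a_2J^2+O(J^3)$ along an orbit. Both assertions follow by comparing orders. ∎

We next need a frequency function that is smooth in the action and in $\epsilon$, and whose construction does not use the twist. The method is Arnold's iteration with smooth interpolation of frequencies, as in the work of Pöschel and Rüssmann [15,16]. We give the proof because we need a specific quantitative form.

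For a set $G\subset\mathbb R^2$, let $D(G,s,r)$ be the domain where $|\operatorname{Im}\psi|<s$, $\theta$ is real, and $(u,\epsilon)$ lies in the complex $r$-neighbourhood of $G$ in the maximum norm. Functions on it are holomorphic in $(\psi,u,\epsilon)$, smooth in $\theta$, $2\pi$-periodic in both angles, and real for real arguments. No bounds on $\theta$-derivatives will be used. This matters because $W$ oscillates rapidly in $\theta$.

For a subgroup $\Lambda\subset\mathbb Z^2$, let $\Pi$ retain the Fourier modes $e^{i(m\psi+l\theta)}$ with $(m,l)\in\Lambda$. It is an average over translations, so it does not increase supremum norms.

**Lemma 3.** *Let $0<r\le d\le\min(1,s/5)$ and $0<\Delta\le1$. On $D(G,s,r)$ let $H=h(u,\epsilon)+Z+f$, with $|h_{uu}|\le B$, $|Z|\le\zeta$, $|f|\le\beta$, and*

$$|mh_u+l|\ge\Delta\qquad\text{for }|m|\le M,\ (m,l)\notin\Lambda .$$

*There is an absolute constant $C$ with the following property. If $C\beta\le\Delta r^3$, a $\theta$-dependent canonical transformation $\Psi:D(G,s-4d,r/2)\to D(G,s,r)$ brings $H$ to the form $h+Z+\Pi f+f^+$, where*

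$$|\Psi-\mathrm{id}|\le\frac{C\beta}{\Delta r^2},\qquad |f^+|\le C\Big[\frac{B\beta^2}{\Delta^2r^4}+\frac{(\zeta+\beta)\beta}{\Delta r^3}+\frac{\beta}{d}\,e^{-Md}\Big].\tag{5}$$

*Proof.* Let

$$\chi(\psi,v,\theta)=-\sum_{|m|\le M,\ (m,l)\notin\Lambda}\frac{f_{ml}(v)}{i(mh_u(v)+l)}\,e^{i(m\psi+l\theta)} .$$

Parseval's identity gives $\sum_l|f_{ml}|^2\le\beta^2e^{-2|m|s}$. For each $m$, the inverse squared moduli of the divisors sum to at most $C\Delta^{-2}$. By the Cauchy–Schwarz inequality, $|\chi|\le C\beta/(\Delta d)$ on $D(G,s-d,r)$. On $D(G,s-2d,3r/4)$ its first and second derivatives in $(\psi,v)$ are therefore bounded by $C\beta/(\Delta r^2)$ and $C\beta/(\Delta r^3)$.

By the contraction principle, the equations $u=v+\chi_\psi$, $\phi=\psi+\chi_v$ define $\Psi:(\phi,v)\mapsto(\psi,u)$. The new Hamiltonian is $H+\chi_\theta$. Now $\chi_\theta+h_u\chi_\psi$ cancels the modes of $f-\Pi f$ with $|m|\le M$. Thus $f^+$ is the sum of the remaining modes and of

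$$h(u)-h(v)-h_u(v)\chi_\psi,\qquad Z(\psi,u)-Z(\phi,v),$$

$$f(\psi,u)-f(\psi,v),\qquad \Pi f(\psi,v)-\Pi f(\phi,v).$$

Taylor's formula and Cauchy's estimates give (5). ∎

**Proposition 1.** *Let $Q$ be a compact rectangle and $\tau\ge2$. Let $H=h(u,\epsilon)+f$ on $D(Q,s,r)$, with $|h|\le B$ and $|f|\le\beta$. If $\beta$ is small enough in terms of $s,r,B,\tau$, there is a function $\nu$ on $Q$ with*

$$\|\nu-h_u\|_{C^2(Q)}\le\beta^{1/2}$$

*and the following property. Whenever $\nu=\nu(c,\epsilon)\in DC(\beta^{1/100},\tau)$, there is an invariant torus $(\psi,u)=\Phi(\phi,c,\theta)$, analytic in $\phi$, which carries the solutions $\theta\mapsto\Phi(\phi+\nu\theta,c,\theta)$. The difference $\Phi-(\phi,c)$ is periodic in $\phi$ and $\theta$. Its size, and its Lipschitz constant in the real variables $(\phi,c)$ at fixed $\theta$ and $\epsilon$, are at most $\beta^{1/2}$.*

*Proof.* Put $\beta_0=\beta$, $\beta_{n+1}=\beta_n^{3/2}$, and

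$$r_n=\beta_n^{0.1},\qquad\Delta_n=\beta_n^{0.04},\qquad M_n=\beta_n^{-1/(100\tau)},\qquad d_n=M_n^{-1/2}.$$

Let $s_0=s$ and $s_{n+1}=s_n-5d_n$. For small $\beta$ all $s_n$ exceed $s/2$. Start from $G_0=Q$, $h_0=h$, $f_0=f$.

Suppose that $H_n=h_n+f_n$ is defined on $D_n=D(G_n,s_n,r_n)$, that $|f_n|\le\beta_n$, and that the second derivatives of $h_n$ are bounded independently of $n$. Let $G_{n+1}$ be the part of $G_n$ where

$$|m\,\partial_uh_n+l|\ge2\Delta_n\qquad\text{for }0<|m|\le M_n,\ l\in\mathbb Z .$$

Since $M_nr_n\ll\Delta_n$, Lemma 3 applies on $D(G_{n+1},s_n,r_n)$ with $Z=0$ and $\Lambda=\{0\}$. It gives $\Psi_n:D_{n+1}\to D_n$ with $|\Psi_n-\mathrm{id}|\le C\beta_n^{0.76}$, and

$$h_{n+1}=h_n+\Pi f_n,\qquad|f_{n+1}|\le C\beta_n^{1.52}\le\beta_{n+1}.$$

The second derivatives of $\Pi f_n$ are $O(\beta_n^{0.8})$ on $D_{n+1}$. These bounds are summable, so the induction continues.

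Choose smooth cutoffs $e_n$ on $\mathbb R^2$, equal to 1 on $G_n$, supported within $r_n/2$ of it, and with $k$-th derivatives $O(r_n^{-k})$. Define

$$\nu=h_u+\sum_{n\ge0}e_n\,\partial_u\Pi f_n .$$

The $n$-th term has $C^2$ norm $O(\beta_nr_n^{-3})=O(\beta_n^{0.7})$. This proves the bound on $\nu-h_u$, and shows that $|\nu-\partial_uh_n|\le C\beta_n^{0.7}$ on $G_n$. At a point of $G_n$ where $\nu\in DC(\beta^{1/100},\tau)$, we obtain for $0<|m|\le M_n$

$$|m\,\partial_uh_n+l|\ge\beta_n^{0.02}-CM_n\beta_n^{0.7}\ge2\Delta_n .$$

Such a point therefore belongs to every $G_n$.

Let $\Phi_n=\Psi_0\circ\dots\circ\Psi_{n-1}$. On $D_{n+1}$ the derivative of $\Psi_n$ differs from the identity by $O(\beta_n^{0.66})$. Hence $\|D\Phi_n\|\le2$ on $D_n$, and $|\Phi_{n+1}-\Phi_n|\le C\beta_n^{0.76}$ on $D_{n+1}$. Over $\bigcap_k G_k$, this difference has Lipschitz constant $O(\beta_n^{0.76}/r_{n+1})=O(\beta_n^{0.61})$. This follows from Cauchy's estimate for points closer than $r_{n+1}/2$, and from the supremum bound for the others. Thus $\Phi_n$ converges for $|\operatorname{Im}\phi|<s/2$ to a map $\Phi$ with the stated bounds.

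For $|\theta|\le2\pi$, the solution of $H_n$ starting at $(\phi,c)$ stays within $O(\beta_n^{0.7})$ of $(\phi+\nu\theta,c)$. Its image under $\Phi_n$ solves the equations of $H$. Letting $n\to\infty$ and using periodicity proves the invariance. ∎

## 4. Dynamical properties of the Poincaré map

Angle brackets denote the mean over $\xi$. Put

$$z_j=\Big(j+\frac34\Big)\pi,\qquad A=\big\langle|g|^{-1}\big\rangle^{-1}.$$

For irrational $\omega$ this gives $A=|J_1(b)|$.

**Theorem 1.** *Suppose that $g$ has no real zeros, as is the case whenever $\omega$ is not an integer and $0<|b|\le3/2$. For every real $\epsilon$ outside a set of Hausdorff dimension zero, $P_\epsilon$ has infinitely many nondegenerate twistless circles $\Gamma_j$. They are analytic graphs over $\theta$, and as $j\to\infty$*

$$R=z_j-\sigma(-\omega\theta)+o(1)\quad\text{uniformly on }\Gamma_j,\tag{6}$$

$$\rho(\Gamma_j)=\frac1\omega-(-1)^j\epsilon A\sqrt{\frac2\pi}\;z_j^{-3/2}\big(1+o(1)\big).\tag{7}$$

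*The circle $\Gamma_j$ is a minimum of the rotation number if $(-1)^j\epsilon>0$, and a maximum otherwise. If $\omega$ is rational or Diophantine, $j$ runs through all sufficiently large integers. If $\omega$ is Liouville, $j$ runs through a set of density one.*

In particular, the disc $x^2+y^2\le X^2$ contains at least $(1-o(1))\,\omega X/\pi$ twistless circles as $X\to\infty$.

Near $R=z_j$ the twist is of order $z_j^{-3/2}$, which is smaller than the perturbation in (2). In §4.1 we reduce the nonintegrable part below any power of $z_j$. In §4.2 we show that very few amplitudes then make the extremal rotation number resonant.

### 4.1 The nontwist property of the map

Fix $\epsilon_0\neq0$. Take $z=z_j$ in (2), and put

$$\eta=(-1)^j\omega^2\sqrt{2/\pi}\;z^{-3/2}.\tag{8}$$

Call $(m,l)$ resonant if $|m|\le\log^2z$ and $|m\omega+l|<z^{-1/4}$. For large $z$ any two resonant vectors are parallel, because

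$$|ml'-m'l|\le|m|\,|m'\omega+l'|+|m'|\,|m\omega+l|<1 .\tag{9}$$

If there is no nonzero resonant vector, let $\Lambda=\{0\}$. Otherwise all of them lie in $\Lambda=\mathbb Z(q,-p)$, with $p,q$ coprime and $q>0$. In that case we put $\delta=\omega-p/q$ and $\xi=\psi-p\theta/q$.

For large $j$ there are three possibilities. If $\omega$ is Diophantine, $\Lambda=\{0\}$. If $\omega$ is rational, $p/q=\omega$. If $\omega$ is Liouville, $q\to\infty$ along the indices for which $\Lambda\ne\{0\}$.

Fix $0<\kappa\le1/2$. We call $j$ *admissible* unless $\Lambda\ne\{0\}$ and

$$|\delta+\epsilon_0\eta A|<\kappa|\epsilon_0\eta|A .\tag{10}$$

For rational and Diophantine $\omega$, all large $j$ are admissible. For Liouville $\omega$, the argument in (9) shows that a single fraction $p/q$ serves a whole block $n\le j<2n$ when $n$ is large. Then (10) confines $z_j^{3/2}$ to an interval whose endpoints have ratio $(1+\kappa)/(1-\kappa)$. Hence the inadmissible indices have upper density at most $C\kappa$, with $C$ absolute.

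Let $F$ be the inverse, near zero, of $v\mapsto\langle\arcsin(v/|g|)\rangle$. Inverting the Taylor series gives

$$F(c)=Ac-\tfrac16A^4\big\langle|g|^{-3}\big\rangle c^3+O(c^5).\tag{11}$$

**Proposition 2.** *For every integer $N\geq2$ there is a square $Q$ centred at $(0,\epsilon_0)$ with the following property. For all large admissible $j$ there are canonical variables $(\phi,c)$ in which, up to a function of $\epsilon$,*

$$H=h(c,\epsilon)+f,\qquad h=\omega c+\epsilon\eta\,[F(c)+o(1)],\qquad|f|\le z^{-N}.\tag{12}$$

*This holds on a domain $D(Q,s,r)$ independent of $j$. The change of variables has uniformly bounded derivatives in $(\phi,c)$, and $\partial\psi/\partial\phi$ has a uniform positive lower bound for real arguments. Moreover $u=-\sigma(\psi-\omega\theta)+O(c)+o(1)$.*

*Proof.* **Averaging.** Start on a complex neighbourhood of the real set $|u|\le\max|\sigma|+1$, $|\epsilon-\epsilon_0|\le|\epsilon_0|/2$. Apply Lemma 3 a total of $2N$ times, with $h=\omega u$, $B=0$, $M=\log^2z$ and $\Delta=z^{-1/4}$, choosing $d$ and $r$ independently of $j$. Initially $Z=0$ and $\beta=O(z^{-1})$. At each step we add $\Pi f$ to $Z$, so $\zeta=O(z^{-1})$ throughout. By (5), each step multiplies the bound on the remainder by $O(z^{-3/4})$. After a transformation $O(z^{-3/4})$-close to the identity, we have $H=\omega u+Z+f$ with

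$$|f|\le z^{-N},\qquad Z=\Pi Z=\frac{\epsilon\omega^2}{z}\,\Pi W+O(z^{-7/4}).$$

**The averaged term.** We claim that

$$Z=\epsilon\eta\,\big[\,|g|\sin(u+\sigma)+o(1)\big],\tag{13}$$

where $|g|$ and $\sigma$ are continued analytically from real $\xi$ to a thin strip.

For $\omega=p/q$, the method of stationary phase at the points $\theta'=n\pi$ gives

$$\begin{aligned}\Pi W&=\frac1{2\pi q}\int_0^{2\pi q}\cos\big((z+u)\cos\theta'-\Theta(\xi+\omega\theta')\big)\,d\theta'\\&=\sqrt{\frac2{\pi z}}\;\frac1{2q}\sum_{n=0}^{2q-1}\cos\Big(z+u-\frac\pi4-(-1)^n\Theta(\xi+n\pi\omega)\Big)+O(z^{-1}).\end{aligned}$$

This is uniform on our complex domain, since $u$ and $\xi$ enter only through the amplitudes of $e^{\pm iz\cos\theta'}$. As $z-\pi/4=j\pi+\pi/2$, definition (3) gives (13).

For irrational $\omega$, the mean of $W$ over both angles is

$$-J_1(b)J_0(z+u)=(-1)^j\sqrt{\frac{2}{\pi z}}\,J_1(b)\sin u+O(z^{-3/2}).$$

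The other coefficients satisfy $|W_{ml}|\le|J_l(z+u)|\,(|J_{m-1}(b)|+|J_{m+1}(b)|)$. Van der Corput's lemma, applied to Bessel's integral, gives $|J_l(z+u)|\le C(1+|l|)z^{-1/2}$. A nonzero mode of $\Lambda$ has $|m|\ge q$ and $|l|\le(\omega+1)|m|$. Since $J_m(b)$ decays faster than exponentially and $q\to\infty$, these modes contribute $o(z^{-1/2})$. This proves (13).

**Action-angle variables.** If $\Lambda=\{0\}$, it suffices to take $c=u+\sigma$, because $F(c)=A\sin c$ for irrational $\omega$. Otherwise let $K(\xi,u)=\delta u+Z$. We solve $K(\xi,U)=k(v)$ for $U(\xi,v)$, with the following choices of $k$.

For rational $\omega$ take $k(v)=\epsilon\eta v$. Dividing by $\epsilon\eta$ and using the implicit function theorem, we obtain for small $v$

$$U=-\sigma(\xi)+\arcsin\big(v/|g(\xi)|\big)+o(1).$$

For Liouville $\omega$ take $k(v)=\delta(v-\sigma)+\epsilon\eta A\sin v$, so that $K=k(u+\sigma)+o(\eta)$. Put $L=\delta+\epsilon_0\eta A$. Admissibility bounds $|\eta/L|$. Hence $|k'/L-1|\le1/2$ on a complex neighbourhood of $(0,\epsilon_0)$ independent of $j$. Dividing the equation by $L$, we obtain

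$$U=-\sigma+v+o(\eta/L).$$

In both cases $U$ is holomorphic on a fixed domain and $2\pi/q$-periodic in $\xi$. Define $c=\langle U+\sigma\rangle$, invert this relation to obtain $v(c)$, and set

$$S(\xi,c)=\int_0^\xi\big(U(\xi',v(c))-\langle U\rangle\big)\,d\xi' .$$

The generating function $(c-\langle\sigma\rangle)\psi+S(\psi-p\theta/q,c)$ defines a transformation that is $2\pi$-periodic in both angles. It gives $u=U$ and $\partial\phi/\partial\psi=U_v/\langle U_v\rangle$. As $j\to\infty$, $S$ converges uniformly on a fixed complex domain, and this derivative has a positive limit for real arguments. The transformation is therefore defined on a fixed complex neighbourhood and has the stated properties.

The new integrable part is

$$\omega U+Z-\frac pq\big(U-\langle U\rangle\big)=\frac pq\big(c-\langle\sigma\rangle\big)+k(v(c)).$$

In the rational case $v(c)=F(c)+o(1)$. In the Liouville case $v(c)=c+o(\eta/L)$ and $k'=O(L)$, so $k(v(c))=k(c)+o(\eta)$. Both cases give (12). ∎

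### 4.2 Creation of the twistless circles

*Proof of Theorem 1.* Fix an integer $\tau\ge2$ and take $N=100(\tau+2)$. Apply Proposition 1 to (12) with $\beta=z^{-N}$. For large admissible $j$ it gives

$$\nu(c,\epsilon)=\omega+\epsilon\eta\,[F'(c)+o(1)]\quad\text{in }C^2(Q),\tag{14}$$

together with an invariant torus whenever $\nu(c,\epsilon)$ lies in $\mathcal D_j=DC(z^{-\tau-2},\tau)$.

**The extremal frequency.** By (11), $F'$ has a strict local maximum $A>0$ at zero. Shrink $Q$ so that $A/2\le F'(c)<A$ on it for $c\neq0$. Let $c_j(\epsilon)$ be a point at which $(\nu-\omega)/(\epsilon\eta)$ is largest, and put $\lambda_j(\epsilon)=\nu(c_j(\epsilon),\epsilon)$. Uniformly in $\epsilon$, for large $j$,

$$c_j=o(1),\qquad\nu_c(c_j,\epsilon)=0,\qquad\lambda_j=\omega+\epsilon\eta A(1+o(1)).\tag{15}$$

By (14), $\nu_\epsilon/\eta\ge A/3$ on $Q$. Also $\lambda_j$ is the maximum or the minimum of $\nu$ over $c$, according to the sign of $\epsilon_0\eta$. It follows that $\lambda_j$ is monotone and

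$$|\lambda_j(\epsilon)-\lambda_j(\epsilon')|\ge\tfrac13A|\eta|\,|\epsilon-\epsilon'| .\tag{16}$$

**Exclusion of amplitudes.** Let $\mathcal D_j^*$ consist of the points of $\mathcal D_j$ that are accumulated by $\mathcal D_j$ from both sides. The difference $\mathcal D_j\setminus\mathcal D_j^*$ is countable, since its points are endpoints of gaps. Let $B_j$ be the set of $\epsilon$ for which $\lambda_j(\epsilon)\notin\mathcal D_j^*$.

By (16), $B_j$ is covered by a countable set together with, for each $m\ge1$, at most $Cm$ intervals of length at most

$$C|\eta|^{-1}z^{-\tau-2}m^{-\tau-1}\le C'j^{-\tau}m^{-\tau-1}.$$

The series

$$\sum_{j,m}m\,\big(j^{-\tau}m^{-\tau-1}\big)^{2/\tau}=\sum_jj^{-2}\sum_mm^{-1-2/\tau}$$

converges. Hence the amplitudes that lie in infinitely many $B_j$ form a set of Hausdorff dimension at most $2/\tau$. Fix $\epsilon$ outside this set, and let $j$ be large and admissible.

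**Return to the Poincaré section.** Suppose that $\nu=\nu(c,\epsilon)\in\mathcal D_j$, and carry the corresponding torus $T_c$ back to the variables of (2). Its parametrization by $(\phi,\theta)$ is analytic, because it is obtained from its restriction to $\theta=0$ by the analytic flow. Propositions 1 and 2 give $\psi_\phi>0$ on it. Thus $T_c$ is an analytic graph $R=R_c(\psi,\theta)$. Its section by $\psi=0$ is an invariant circle $\Gamma(c)$ of $P_\epsilon$, given by a periodic analytic function $\phi=\phi_0(\theta)$.

On this circle put $\vartheta=\theta-\phi_0(\theta)/\nu$. Then

$$\frac{d\vartheta}{d\theta}=\frac{\nu\psi_\phi+\psi_\theta}{\nu\psi_\phi}>0,$$

since the numerator is $d\psi/d\theta=\omega+O(z^{-1})$ along solutions. So $\vartheta$ is an analytic angle on $\Gamma(c)$. The quantity $\theta-\phi/\nu$ is constant along solutions, and the next section is $\phi=\phi_0(\theta)+2\pi$. Therefore $P_\epsilon$ acts as $\vartheta\mapsto\vartheta+2\pi/\nu$. Its rotation number $1/\nu$ is Diophantine.

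Set $\Gamma_j=\Gamma(c_j)$. Formulas (6) and (7) follow from (8), (15) and the last assertion of Proposition 2.

**Vanishing of the twist.** Keep $j$ and $\epsilon$ fixed. Since $\lambda_j\in\mathcal D_j^*$ and $\nu$ is continuous, there are values $c\ne c_j$ arbitrarily close to $c_j$ with $\nu(c,\epsilon)\in\mathcal D_j$. By the Lipschitz bound of Proposition 1, in each slice of constant $\theta$ every point of $T_c$ is at distance $\asymp|c-c_j|$ from $T_{c_j}$. Our changes of variables are diffeomorphisms preserving $\theta$, and $T_{c_j}$ is a smooth graph. Hence $|R_c-R_{c_j}|\asymp|c-c_j|$ everywhere, and in particular at $\psi=0$.

On the other hand, (15) gives $\nu(c,\epsilon)-\lambda_j=O(|c-c_j|^2)$. By Lemma 2, $\Gamma_j$ is twistless.

Moreover $\nu_{cc}(c_j,\epsilon)=\epsilon\eta\,[F'''(0)+o(1)]$, and $F'''(0)<0$ by (11). So $1/\nu(c,\epsilon)-1/\lambda_j$ has size $\asymp|c-c_j|^2$ and the sign of $\epsilon\eta$. By Lemma 2, $a_2$ is nonzero and has the sign of $(-1)^j\epsilon$.

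**Conclusion.** For each $\kappa=1/2,1/3,\dots$, cover $\mathbb R\setminus\{0\}$ by countably many of the amplitude intervals used above. The union of all the excluded sets has dimension at most $2/\tau$.

For rational or Diophantine $\omega$, the theorem holds for every nonzero $\epsilon$ outside this union. For Liouville $\omega$, fix such an $\epsilon$ and a tolerance for the errors $o(1)$ in (6) and (7). The indices that have no circle of the stated kind within this tolerance have upper density at most $C\kappa$ for every $\kappa$, hence density zero. A diagonal argument over tolerances tending to zero gives a single set of density one.

The set of amplitudes for which the conclusion fails does not depend on $\tau$, and has dimension at most $2/\tau$ for every $\tau$. Its dimension is therefore zero. ∎

### 4.3 Other periodic perturbations

The proof makes no use of the central fixed point or of its triplication. The circles come from the spatial periodicity of the force, as the following extension shows.

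**Theorem 2.** *Let $V(x,\psi)$ be real analytic and $2\pi$-periodic in both variables. Suppose that the even part of its mean over $\psi$ is not constant. Let $\omega>0$ be Diophantine. For all $\epsilon$ outside a set of Hausdorff dimension zero, the Poincaré map of*

$$\ddot x+x+\epsilon V_x(x,\omega t)=0$$

*has a sequence of twistless circles tending to infinity.*

*Proof.* Put $x=R\cos\theta$, $\dot x=-R\sin\theta$ and $z=2\pi j$. On a sufficiently thin complex domain, the reduction of §2 gives

$$H=\omega u-\frac{\epsilon\omega}{z}\big[V((z+u)\cos\theta,\psi)+O(z^{-1})\big].$$

Let $\sum_{k\ge0}v_k\cos kx$ be the even part in the statement. Its coefficients decay exponentially, so the mean of $V((z+u)\cos\theta,\psi)$ over both angles is

$$\sum_{k\ge0}v_kJ_0(k(z+u))=v_0+\sqrt{\frac2{\pi z}}\,[F(u)+o(1)],\qquad F(u)=\sum_{k\ge1}\frac{v_k}{\sqrt k}\cos\Big(ku-\frac\pi4\Big).$$

The function $F'$ is analytic, nonconstant and of mean zero. Hence its maximum is positive and is a strict local maximum. Translate a point of maximum to zero.

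The averaging step of Proposition 2, with $\Lambda=\{0\}$, now gives (12) with this $F$ and with $\eta=-\omega\sqrt{2/\pi}\,z^{-3/2}$. In §4.2, the construction of the circles, the dimension estimate and the proof that $a_1=0$ require of $F$ only a strict positive local maximum of $F'$ at zero. They therefore apply unchanged. ∎

### 4.4 Birth of the dimerized island chains and of the vortices

We return to (1), fix $\alpha\ne0$, and take $\omega=3+\delta$ with $0<|\delta|\le1/2$. By a *1:3 orbit* we mean a period-3 orbit of $P_\epsilon$ whose solution turns once around the origin in three periods of the force. It is *symmetric* if it is invariant under $(x,y)\mapsto(-x,y)$.

At large radius such a solution crosses the half-line $x=0$, $y<0$ once per period. With $\hat z_j=(j+\frac14)\pi$, we say that it belongs to *zone $j$* if at this crossing

$$w:=R-\hat z_j-b\cos\psi\in[-\pi/2,\pi/2].$$

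Define

$$\epsilon_j^0=\sqrt{\frac\pi2}\;\frac{|\omega-3|}{\omega^2}\;\hat z_j^{3/2}.$$

**Theorem 3.** *Fix $\epsilon_1>0$ and a constant $\ell$ larger than $\sqrt{1+b^2}$ for all $|\delta|\le 1/2$. There is $j_0$ such that, whenever $j\ge j_0$ and $\epsilon_j^0\le\epsilon_1$, there are thresholds*

$$\epsilon_j^{\rm s}=\epsilon_j^0\big(1+O(j^{-1/2})\big),\qquad\epsilon_j^{\rm v}=\sqrt{1+b^2}\;\epsilon_j^0\big(1+O(j^{-1/2})\big),$$

*and the 1:3 orbits in zone $j$ are exactly the following.*

1. *For $0<\epsilon<\epsilon_j^{\rm s}$ there are none.*
2. *For $\epsilon_j^{\rm s}<\epsilon<\epsilon_j^{\rm v}$ there are two symmetric orbits, one elliptic and one hyperbolic. They are born in a saddle-center bifurcation at $\epsilon_j^{\rm s}$.*
3. *For $\epsilon_j^{\rm v}<\epsilon\le\ell\epsilon_j^0$ there are two symmetric elliptic orbits and two hyperbolic orbits that are mirror images of each other. The latter branch off the symmetric hyperbolic orbit at $\epsilon_j^{\rm v}$, where it becomes elliptic.*

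*For fixed $\epsilon>0$ and $\omega\to3$, the number of zones containing a 1:3 orbit is asymptotic to*

$$\frac1\pi\Big(9\sqrt{\frac2\pi}\,\frac{\epsilon}{|\omega-3|}\Big)^{2/3}.\tag{17}$$

*The proportion of these zones that contain a nonsymmetric pair tends to $(1+3^{2/3}\alpha^2)^{-1/3}$.*

*Proof.* Take $z=\hat z_j$ in (2) and (8). Let $\Phi_\pm$ be the flows of (2) from $\theta=\pi/2$ to $\theta=\pi/2\pm\pi$. The 1:3 orbits correspond to the zeros, with $\psi$ taken modulo $2\pi$, of

$$Y=\Phi_+-\Phi_--(6\pi,0).$$

At a zero, the monodromy matrix is $\mathcal M=D\Phi_-^{-1}D\Phi_+$, so $\det DY=2-\operatorname{tr}\mathcal M$. Since $DY=O(z^{-1})$, the orbit is elliptic if $\det DY>0$ and hyperbolic if $\det DY<0$.

Solutions differ from the unperturbed ones by $O(\epsilon/z)$ over one turn. Therefore

$$Y=(2\pi\delta,0)+\frac{\epsilon\omega^2}{z}(\partial_u,-\partial_\psi)\int_{-\pi/2}^{3\pi/2}W\big(\psi+\omega(\theta-\tfrac\pi2),u,\theta\big)\,d\theta+O(\epsilon z^{-2}).$$

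The stationary points are $\theta=0$ and $\theta=\pi$, and the endpoints contribute $O(z^{-1})$ to the integral. We also have $\Theta(\psi\mp3\pi/2)=\psi\mp3\pi/2\pm b\cos\psi$. With $\varsigma=j^{-1/2}+|\delta|$, the integral is thus

$$2(-1)^j\sqrt{2\pi/z}\,\big[\cos\psi\,\sin(u-b\cos\psi)+O(\varsigma)\big].$$

The Hamiltonian (2) is exactly invariant under $(\psi,\theta)\mapsto(-\psi,\pi-\theta)$. Hence $\Phi_-=\mathcal R\Phi_+\mathcal R$, where $\mathcal R(\psi,u)=(-\psi,u)$. It follows that the first component of $Y$ is even in $\psi$ and the second is odd. Put $v=\cos\psi$, and use as a coordinate $w=u-b\cos\psi+O(z^{-1})$, which is even in $\psi$. Then

$$Y=2\pi\epsilon\eta\,\big(\mathcal A(v,w)-\mu,\ \sin\psi\;\mathcal B(v,w)\big),\qquad\mu=-\frac{\delta}{\epsilon\eta},$$

$$\mathcal A=v\cos w+O(\varsigma),\qquad\mathcal B=\sin w-bv\cos w+O(\varsigma).\tag{18}$$

The errors are holomorphic in $(v,w,\epsilon)$ on fixed complex domains, so their derivatives are also $O(\varsigma)$. Note that $|\mu|=\epsilon_j^0/\epsilon$, and that $\epsilon_j^0\le\epsilon_1$ implies $\varsigma=O(j^{-1/2})$. The shift $\psi\mapsto\psi+\pi$ preserves the form (18), reversing the signs of $\mu$, of $b$ and of the prefactor. We may therefore assume $\mu>0$.

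**Nonsymmetric orbits.** These are the zeros with $\sin\psi\ne0$. For small $\varsigma$, the zeros of $\mathcal B$ in the zone form a graph $w=w_0(v)=\arctan(bv)+O(\varsigma)$. On this graph $\mathcal B_w>0$, and off it $\mathcal B$ has the sign of $w-w_0(v)$. The function

$$\mathcal C(v)=\mathcal A(v,w_0(v))=\frac{v}{\sqrt{1+b^2v^2}}+O(\varsigma)$$

has positive derivative. Nonsymmetric orbits therefore exist precisely when

$$\mu<\mu_{\rm v}:=\mathcal C(1)=(1+b^2)^{-1/2}+O(\varsigma).$$

They form one pair $\pm\psi$, which merges at $(\psi,w)=(0,w_0(1))$ when $\mu$ reaches $\mu_{\rm v}$. Up to a positive factor, $\det DY=-\sin^2\psi\;\mathcal B_w\,\mathcal C'<0$, so both are hyperbolic.

**Symmetric orbits.** Let $\mu\ge1/\ell$. There is no zero with $\psi=\pi$, since $\mathcal A(-1,w)\le O(\varsigma)$. The function $\mathcal A(1,\cdot)$ has a single critical point $w_*=O(\varsigma)$. It is a nondegenerate maximum, of height $\mu_{\rm s}=1+O(\varsigma)$, and the values at the endpoints are $O(\varsigma)$. So at $\psi=0$ there are no zeros for $\mu>\mu_{\rm s}$, and one on each side of $w_*$ for $\mu<\mu_{\rm s}$.

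At these zeros $\det DY$ is a positive multiple of $-\mathcal A_w\mathcal B$, which has the sign of $(w-w_*)(w-w_0(1))$. Since $b\ne0$, the points $w_*$ and $w_0(1)$ are distinct. One zero lies between them if $\mu_{\rm v}<\mu<\mu_{\rm s}$, and neither does if $\mu<\mu_{\rm v}$. This gives the stated stability types.

**Thresholds and counting.** The derivatives of $\mu_{\rm s}$ and $\mu_{\rm v}$ in $\epsilon$ are $O(\varsigma)$. Hence $\epsilon\mu_{\rm s}$ and $\epsilon\mu_{\rm v}$ have positive derivatives on $[0,\ell\epsilon_1]$. Each takes the value $\epsilon_j^0$ exactly once, and this defines $\epsilon_j^{\rm s}$ and $\epsilon_j^{\rm v}$.

Finally fix $\epsilon$. Formula (18) holds uniformly for large $j$ and small $\delta$. By the above, zone $j$ contains an orbit if $\epsilon_j^0/\epsilon<1-C\varsigma$, and none if $\epsilon_j^0/\epsilon>1+C\varsigma$. It contains a nonsymmetric pair exactly when $\epsilon_j^0/\epsilon<\mu_{\rm v}$. Solving these inequalities for $j$ gives (17) and the limiting proportion. ∎

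Cases 2 and 3 are the configurations of periodic orbits that form, in [8], a dimerized island chain and a chain of vortices. The passage between them is a symmetry-breaking pitchfork. By Rimmer's theory [17], such bifurcations are stable within reversible families of APMs, although they are not generic among all APMs.

For $\omega=3.0146$ and $\alpha=0.3$ our formulas give $\epsilon_3^0\approx0.066$ and $\sqrt{1+b^2}\approx1.09$. In [8], a dimerized chain present at $\epsilon=0.0614$ has become a chain of vortices at $\epsilon=0.06617$. This comparison is only indicative, since we have not computed $j_0$.

## 5. Conclusions

We have shown that the oscillation of the rotation number observed in [8] continues to infinite radius, and that for almost every amplitude it produces infinitely many twistless circles. They alternate between maxima and minima and are spaced by half a wavelength of the driving. Their rotation numbers approach $1/\omega$ like the power $-3/2$ of the radius. Neither weak driving nor a triplication of the central fixed point is needed. Near $\omega=3$, the phase modulation determines the delay between the birth of a chain and its conversion into vortices, through the factor $\sqrt{1+b^2}$.

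These results are asymptotic in the radius, and do not certify the particular small-radius circles plotted in [8]. Theorem 3 concerns periodic orbits and their stability, and does not assert that their separatrices coincide. We have not treated twistless circles when $g$ has zeros, which includes integer $\omega$. Nor have we decided whether the exceptional set of Theorem 1 contains any amplitude other than zero.
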